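\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{\indent Theorem}[section]
\newtheorem{MThm}[Thm]{\indent Main Theorem}
\newtheorem{Prop}[Thm]{\indent Proposition}
\newtheorem{Lem}[Thm]{\indent Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{\indent Definition}
\newtheorem{Rem}[Thm]{\indent Remark}
\newtheorem{Cons}[Thm]{\indent Construction}
\renewcommand{\qedsymbol}{\textbf{q.e.d.}}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BI}{\mathbb{I}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\sA}{\mathsf{A}}
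\newcommand{\sC}{\mathsf{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\uQ}{{\underline{Q}}}
\newcommand{\utQ}{{\underline{\tilde{Q}}}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\newcommand{\longto}{\longrightarrow}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\App}{App}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\title{Shimura data and chains: cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Wildeshaus's theorem on the gluing data of local
systems degenerating in the Baily--Borel compactification of a Shimura
variety. The same method yields his formulae for the exceptional inverse
images.
\end{abstract}

\noindent {\footnotesize Math.\ Subj.\ Class.\ (2020) numbers:
14G35 (11F75, 14F25).}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Consider a \emph{Shimura variety} $M$ of neat level $K$, attached to a
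reductive group $G$. The strata $i_Q: M_Q \hookrightarrow M^*$ of its
\emph{Baily--Borel compactification} are indexed by the conjugacy classes of
\emph{admissible} parabolic subgroups $Q$, with $M_G = M$. A complex $\BV$ of
representations of $G(\BQ)$ defines a complex $\mu_K(\BV)$ of local systems on
$M$. The \emph{gluing data} of its direct image consist of the complexes
\[
i_{Q_1}^* R(i_{Q_2})_* i_{Q_2}^* \cdots R(i_{Q_r})_* i_{Q_r}^*
R(i_G)_* \mu_K(\BV) \; ,
\]
one for each chain $Q_1 \prec \dots \prec Q_r$ of proper admissible
parabolics, and of the adjunction maps between them. They govern the
differentials of the spectral sequence which computes the cohomology of the
boundary $\partial M^*$ from that of its strata.

Wildeshaus has determined these data \cite[Main Thm.~7.12]{W}. The complexes
are given by cohomology of the inertia group of $M_{Q_1}$, with coefficients
in the $\BV$-valued functions on
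$Q_1(\BQ)/(Q_1 \cap \dots \cap Q_r)(\BQ)$. The adjunctions are given by
pull-back of functions. His proof passes, by proper base change, to the
\emph{Borel--Serre compactification}. It draws on a companion paper for the
structure of the map from that space to $M^*$: the preimages of the strata and
their incidences, the contractibility of the faces of the fibres, and an
equivariant stratified trivialization.

The proof given here (Main Theorem~\ref{MT1}) needs no compactification other
than $M^*$. We replace $\BV$ by an injective resolution. For an injective
representation, \emph{all higher direct images in the above expression
vanish}. What is left is a sheaf of equivariant, locally constant functions,
and on such sheaves the adjunctions are restriction maps. Everything follows
from one computation on the open sets defining the Satake topology
(Proposition~\ref{key}).

The same sheaves resolve the direct image from the complement of the closure
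of a stratum. This gives the second comparison theorem of Wildeshaus
\cite[Main Thm.~8.6]{W}, on \emph{exceptional inverse images} (Main
Theorem~\ref{MT2}). Corners enter once, in the translation of the answer into
cohomology with compact supports. The intermediate results of \cite{W} on the
Borel--Serre compactification of $M$ are neither used nor reproved. Our
isomorphisms are constructed independently, and we do not compare them with
those of \cite{W}. We describe the inertia group slightly differently;
Remark~\ref{plus} explains why our statements contain the original ones.

Let us indicate where the ingredients come from. The case $r=1$ is classical;
see \cite[(6.2)]{LR}, and the account of Harder's work in \cite{BW}. Invariant
direct images and their acyclicity go back to Grothendieck
\cite[Chap.~V]{G}, and injective equivariant resolutions are a basic tool in
Pink's proof of the $\ell$-adic case $r=1$ \cite{P2}. Morel iterates Pink's
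theorem to study, for unitary groups, complexes like the above, in terms of
double cosets \cite[Prop.~5.2.3]{M}. Closest in spirit is the work of Chen and
Looijenga \cite{CL}, who describe the homotopy type of $M^*$ by chains of
boundary components, without using corners. For the reductive Borel--Serre
compactification, a combinatorial description of constructible complexes is
due to {\O}rsnes Jansen \cite{O}.

Section~\ref{S1} contains the homological algebra we need.
Section~\ref{S2} states the classical facts on boundary components, and draws
three consequences. Section~\ref{S3} introduces our sheaves and carries out
the local computation. The gluing data are identified in Section~\ref{S4}.
Section~\ref{S5}, on which nothing before it depends, treats the exceptional
inverse images.

\medskip
{\bf Conventions}: Varieties are identified with their spaces of complex
points. Parabolic subgroups are defined over $\BQ$. For a group $H$, we write
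$\Rep H$ for the category of all $\BZ[H]$-modules. If $S$ is an $H$-set and
$\BV \in \Rep H$, then $\App(S,\BV)$ is the module of all maps $f: S \to \BV$,
with $(hf)(s) = h f(h^{-1}s)$. Contractible spaces are non-empty.

\section{Cohomology of injective representations}
\label{S1}

Let a group $H$ act freely and properly discontinuously on a manifold $E$,
possibly with boundary. The local system on $H \backslash E$ \emph{attached
to} $\BV \in \Rep H$ has as sections over an open set the equivariant, locally
constant maps from its preimage to $\BV$.

\begin{Lem} \label{inj}
Let $H$ be a group, and $\BI$ an injective object of $\Rep H$. \\
(a)~The restriction of $\BI$ to any subgroup is injective. So is
$\App(S,\BI)$, for any $H$-set $S$, and so is $\BI^N \in \Rep(H/N)$, for any
normal subgroup $N$. \\
(b)~If $E$ is as above and contractible, then the local system on
$H \backslash E$ attached to $\BI$ has $\BI^H$ as its group of sections, and
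no higher cohomology.
\end{Lem}

\begin{proof}
The three functors in (a) have exact left adjoints: induction, tensor product
with $\BZ[S]$, and inflation. The cohomology in (b) is $H^*(H,\BI)$
\cite[Chap.~V]{G}.
\end{proof}

\section{The geometric set-up}
\label{S2}

Fix pure Shimura data $(G,\FX)$ \cite[Def.~2.1]{P1} and a neat open compact
subgroup $K$ of $G(\BA_f)$. As in \cite{W}, we assume that the connected
centre of $G$ is isogenous to the product of a split torus and a torus with
compact group of real points. Then $G(\BQ)$ acts freely and properly
discontinuously on $\FX \times G(\BA_f)/K$ \cite[Lemma~1.3]{BW}. The quotient
is $M$, and $\mu_K(\BV)$ denotes the local system attached to
$\BV \in \Rep G(\BQ)$. As $\pi_0(G(\BR))$ is Abelian, all connected components
of $\FX$ have the same stabilizer $G(\BQ)_+$ in $G(\BQ)$.

A parabolic subgroup is \emph{admissible} if its image in each $\BQ$-simple
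factor of $G^{\ad}$ is either maximal proper or the whole factor. We use the
following description of the space $\FX^*$ of rational boundary components,
with its Satake topology and its action of $G(\BQ)$. It is part of the
construction of $M^*$; see \cite[Sect.~3, Thm.~4.9]{BB},
\cite[Chap.~III, Sect.~3, 4, 6]{AMRT} and \cite[Chap.~4, Sect.~6.2]{P1}. For
the presentation of the topology by cones, see also \cite{L1}, and \cite{L2}
for the projections between the cones.

\begin{enumerate}
\item[(F1)] \emph{The strata.} The space $\FX^*$ is the topological sum of the
Satake extensions $D^*$ of the connected components $D$ of $\FX$. Each $D^*$
is the disjoint union of boundary components $D_Q$, one for each admissible
$Q$, with $D_G = D$. The adjoint group of the reductive quotient of $Q$ is a
product $G_h \times G_\ell$ over $\BQ$, and $D_Q$ is the symmetric space of
$G_h(\BR)$, equivariantly for $Q(\BQ) \cap G(\BQ)_+$. Put
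$Z_Q := \coprod_D D_Q$; then $\gamma Z_Q = Z_{\gamma Q \gamma^{-1}}$. We write
$Q \preceq Q'$ if $Z_Q$ lies in the closure of $Z_{Q'}$.

\item[(F2)] \emph{The order.} The relation $\preceq$ is a partial order, with
largest element $G$. It is the product of the orders for the simple factors of
$G^{\ad}$. If $G^{\ad}$ is simple, then its simple $\BQ$-roots can be numbered
$1,\dots,s$ so that the following holds. Say that a maximal proper parabolic
has \emph{type} $m$ if it is obtained by omitting the $m$-th root. The simple
roots of its factor $G_\ell$ are then those numbered $1,\dots,m-1$. For
maximal proper $Q$ and $Q'$, we have $Q \prec Q'$ if and only if $Q \cap Q'$
is parabolic and $Q$ has larger type than $Q'$.

\item[(F3)] \emph{The topology.} To $Q$ and $D$ is attached an open convex
cone $\Omega$ in a real vector space. For $Q' \succeq Q$, the realization of
$D_{Q'}$ as a Siegel domain over $D_Q$ gives a fibre bundle with Euclidean
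fibres
\[
\Phi_{Q'}: D_{Q'} \longto D_Q \times \lambda_{Q'}(\Omega) \; ,
\]
where $\lambda_{Q'}$ is a linear surjection. These data are equivariant for
$Q(\BQ) \cap G(\BQ)_+$. Let $z \in D_Q$, and let $\Gamma_z$ be its stabilizer
in a neat arithmetic group $\Gamma \subset G(\BQ)_+$. A basis of open
neighbourhoods of $z$ in $D^*$ is formed by the sets
\[
U(B,\Theta) := \bigcup_{Q' \succeq Q}
\Phi_{Q'}^{-1} \bigl( B \times \lambda_{Q'}(\Theta) \bigr) \; .
\]
Here $B$ is an open ball around $z$ in $D_Q$, and $\Theta \subset \Omega$ is
open, non-empty and $\Gamma_z$-stable, with $\Theta + \Omega \subset \Theta$.
A sufficiently small neighbourhood of $z$ is disjoint from its translates
under $\Gamma - \Gamma_z$.
\end{enumerate}

The Tits building is a flag complex \cite{T}: maximal parabolics whose
pairwise intersections are parabolic have parabolic intersection. Thus (F2)
implies that the members of a totally ordered set of admissible parabolics
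contain a common minimal parabolic. It also implies that two admissible
parabolics which are comparable and conjugate are equal.

\begin{Def}
Put $Y := \FX^* \times G(\BA_f)/K$, and let
$q: Y \to M^* = G(\BQ) \backslash Y$ be the (open) quotient map. For $Q$
admissible and $g \in G(\BA_f)$, put
\[
Y_Q := Z_Q \times G(\BA_f)/K \; , \quad M_Q := q(Y_Q) \; , \quad
M_{Q,g} := q \bigl( Z_Q \times \{gK\} \bigr) \; ,
\]
and let $i_Q$ be the immersion of $M_Q$ into $M^*$. Let $C_Q$ be the neutral
component of the kernel of $Q \to G_h$, and
\[
H_{Q,g} := Q(\BQ) \cap gKg^{-1} \; , \quad
N_{Q,g} := C_Q(\BQ) \cap G(\BQ)_+ \cap gKg^{-1} \; .
\]
\end{Def}

\begin{Lem} \label{stab}
The stabilizer in $G(\BQ)$ of every point of $Z_Q \times \{gK\}$ is $N_{Q,g}$.
The group $H_{Q,g}/N_{Q,g}$ acts freely and properly discontinuously on $Z_Q$.
\end{Lem}

\begin{proof}
Such a stabilizer lies in $H_{Q,g} \cap G(\BQ)_+$. The image of this group in
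$G_h(\BQ)$ is arithmetic and neat \cite[Sect.~8, 17]{B}, hence acts freely and
properly discontinuously on each $D_Q$. By neatness again, the kernel has
trivial image in the finite group of components of $\ker(Q \to G_h)$. It is
therefore $N_{Q,g}$.
\end{proof}

\begin{Rem} \label{plus}
In \cite{W}, the role of $N_{Q,g}$ is played by $C_Q(\BQ) \cap gKg^{-1}$. The
statements there presuppose that this group acts trivially on $Z_Q$, and in
that case it equals $N_{Q,g}$. Neatness alone does not ensure this. Let $G$ be
the Weil restriction of $PGL_2$ from $\BQ(\sqrt{5})$, with
$\FX = (\BC - \BR)^2$. Take for $K$ the principal congruence subgroup of level
$3$, and for $Q = C_Q$ the upper triangular subgroup. With
$\phi = (1+\sqrt{5})/2$, the unit $-\phi^4 = 1 - 3\phi^2$ is totally negative.
So $\operatorname{diag}(-\phi^4,1)$ belongs to $C_Q(\BQ) \cap K$ and moves the
four points of $Z_Q$. With $N_{Q,g}$, the results below hold in all cases.
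\end{Rem}

\begin{Prop} \label{good}
A point $y \in Z_Q \times \{gK\}$ has a basis of open neighbourhoods
$U \subset \FX^* \times \{gK\}$, to be called \emph{good}, such that \\
(i)~$\gamma U = U$ for $\gamma \in N_{Q,g}$, and
$\gamma U \cap U = \emptyset$ for all other $\gamma \in G(\BQ)$, \\
(ii)~$U \cap Y_{Q'}$ is contractible if $Q \preceq Q'$, and empty otherwise.
\end{Prop}

\begin{proof}
Apply (F3) to $\Gamma = G(\BQ)_+ \cap gKg^{-1}$, and take the sufficiently
small sets $U(B,\Theta) \times \{gK\}$. Elements outside $\Gamma$ move
$D^* \times \{gK\}$ off itself, so (i) follows from (F3) and
Lemma~\ref{stab}. For (ii), it suffices to contract
$\Theta' := \lambda_{Q'}(\Theta)$. Put $\Omega' := \lambda_{Q'}(\Omega)$ and
choose $a \in \Theta'$. The homotopy $x \mapsto x + ta$, $0 \le t \le 1$,
stays in $\Theta'$, and ends in the convex subset $a + \Omega'$ of $\Theta'$.
\end{proof}

By (ii), $q^{-1}(M_Q)$ is the topological sum of the $Y_{Q'}$, for $Q'$
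conjugate to $Q$. Hence $M_Q$ is a topological sum of spaces
$M_{Q,g} = H_{Q,g} \backslash Z_Q$. We write $\bar{\mu}$ for the exact functor
attaching to a representation of $H_{Q,g}/N_{Q,g}$ its local system on
$M_{Q,g}$. Property (ii) also shows that the closure of $M_Q$ is the union of
the $M_{Q'}$ with $Q' \preceq Q$.

\begin{Def}
A \emph{chain} is a sequence $\uQ = (Q_1 \prec \dots \prec Q_r)$ of proper
admissible parabolics, with $r \ge 0$. Put $b(\uQ) := Q_1$ and
$\bigcap \uQ := Q_1 \cap \dots \cap Q_r$; for the empty chain, both are $G$.
Denote by $[\uQ]$ the $G(\BQ)$-conjugacy class of $\uQ$. For a set $S$ of
chains and an admissible $Q$, put
\[
S_Q := \{ c \in S \; | \; Q \preceq b(c) \} \; .
\]
\end{Def}

\begin{Lem} \label{chains}
Let $\uQ = (Q_1 \prec \uQ')$ be a non-empty chain. \\
(a)~The map $\gamma \mapsto \gamma \uQ \gamma^{-1}$ identifies
$Q_1(\BQ)/(\bigcap \uQ)(\BQ)$ with $[\uQ]_{Q_1}$. \\
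(b)~Omitting the first member is a bijection $[\uQ]_{Q_1} \to [\uQ']_{Q_1}$.
\end{Lem}

\begin{proof}
Since comparable conjugates are equal, $[\uQ]_{Q_1}$ consists of the
conjugates of $\uQ$ beginning with $Q_1$. This gives injectivity in (b). It
also gives (a), parabolics being their own normalizers.

Let $c \in [\uQ']_{Q_1}$. Then $(Q_1 \prec c)$ is a chain whose members are
conjugate, one by one, to those of $\uQ$. Each of the two chains lies above a
minimal parabolic, and after conjugating one of them by an element of
$G(\BQ)$, we may assume that it is the same. But conjugate parabolics
containing the same minimal parabolic coincide. Hence
$(Q_1 \prec c) \in [\uQ]$.
\end{proof}

\section{The sheaves attached to sets of chains}
\label{S3}

\begin{Cons}
Let $S$ be a $G(\BQ)$-stable set of chains, and $\BV \in \Rep G(\BQ)$. Define
a sheaf $\CF_S(\BV)$ on $M^*$ as follows. A section over an open set $O$ is a
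family of locally constant maps
\[
f_c: \overline{Y_{b(c)}} \cap q^{-1}(O) \longto \BV \; , \quad c \in S \; ,
\]
such that $f_{\gamma c \gamma^{-1}}(\gamma y) = \gamma f_c(y)$ for all
$\gamma \in G(\BQ)$. The bar denotes closure in $Y$.

Let $\varphi: S \to S'$ be an equivariant map such that $\varphi(c)$ is always
a sub-chain of $c$. Then $b(c) \preceq b(\varphi(c))$, and we get a morphism
\[
\rho: \CF_{S'}(\BV) \longto \CF_S(\BV) \; , \quad
(\rho f)_c := \text{the restriction of } f_{\varphi(c)} \; .
\]
These morphisms are compatible with composition.
\end{Cons}

We abbreviate $\CF_{[\uQ]}$ to $\CF_{\uQ}$. For a sub-chain $\utQ$ of $\uQ$,
omission of members gives $\rho: \CF_{\utQ} \to \CF_{\uQ}$. By definition,
$i_G^* \CF_\emptyset(\BV) = \mu_K(\BV)$, where $\emptyset$ is the empty chain.

\begin{Prop} \label{stalk}
Let $Q$ be admissible, and $g \in G(\BA_f)$. \\
(a)~If $U$ is a good neighbourhood of $y \in Z_Q \times \{gK\}$, then
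evaluation at $y$ is an isomorphism
\[
\Gamma \bigl( q(U), \CF_S(\BV) \bigr) \isoto \App(S_Q,\BV)^{N_{Q,g}} \; .
\]
(b)~Evaluation on $Z_Q \times \{gK\}$ is an isomorphism
\[
\CF_S(\BV)|_{M_{Q,g}} \isoto
\bar{\mu} \bigl( \App(S_Q,\BV)^{N_{Q,g}} \bigr) \; .
\]
It is functorial in $\BV$, and turns $\rho$ into pull-back along
$\varphi: S_Q \to S'_Q$.
\end{Prop}

\begin{proof}
(a): by Proposition~\ref{good}~(i), a section over $q(U)$ is the same as an
$N_{Q,g}$-equivariant family of locally constant maps on the sets
$\overline{Y_{b(c)}} \cap U$. Such a set contains $Y_{b(c)} \cap U$ as a dense
subset. By Proposition~\ref{good}~(ii), it is connected and contains $y$ if
$c \in S_Q$, and it is empty otherwise.

(b): a section $(f_c)$ over $O$ gives the $H_{Q,g}$-equivariant map
$z \mapsto (f_c(z,gK))_{c \in S_Q}$ on the preimage of $O$ in $Z_Q$. This map
is constant on connected components, which are open. Its values are
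$N_{Q,g}$-invariant, since that group acts trivially on $Z_Q$. This defines
the morphism, and by (a) it is bijective on stalks.
\end{proof}

\begin{Prop} \label{key}
Let $\uQ$ be a chain, possibly empty, and $Q := b(\uQ)$. If
$\BI \in \Rep G(\BQ)$ is injective, then the adjunction
\[
\CF_{\uQ}(\BI) \longto R(i_Q)_* i_Q^* \CF_{\uQ}(\BI)
\]
is an isomorphism.
\end{Prop}

\begin{proof}
Put $S := [\uQ]$ and $\CF := \CF_S(\BI)$. Let $U$ be a good neighbourhood of
an arbitrary point $y$ of $Y$, say $y \in Z_{Q_0} \times \{gK\}$, and put
$N := N_{Q_0,g}$. It suffices to show that $\CF$ has no higher cohomology on
$q(U) \cap M_Q$, and the same sections there as on $q(U)$.

Let $Q'$ run through representatives of the $N$-orbits in the set of
conjugates of $Q$ which are $\succeq Q_0$, and let $N' := N \cap Q'(\BQ)$ be
the stabilizer of $Q'$. By Proposition~\ref{good},
\[
q(U) \cap M_Q = \coprod_{Q'} N' \backslash (U \cap Y_{Q'}) \; ,
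\]
and each $U \cap Y_{Q'}$ is a contractible manifold. The group $N_{Q',g}$
fixes points of $U$, so it lies in $N$. Thus
$N_{Q',g} \subset N' \subset H_{Q',g}$, and $N'/N_{Q',g}$ acts freely and
properly discontinuously on $U \cap Y_{Q'}$.

By Proposition~\ref{stalk}~(b), the restriction of $\CF$ to the summand
indexed by $Q'$ is the local system attached to the representation
$\App(S_{Q'},\BI)^{N_{Q',g}}$ of $N'/N_{Q',g}$. This representation is
injective by Lemma~\ref{inj}~(a). By Lemma~\ref{inj}~(b), there is no higher
cohomology, and
\[
\Gamma \bigl( q(U) \cap M_Q, \CF \bigr)
= \prod_{Q'} \App(S_{Q'},\BI)^{N'} = \App(S_{Q_0},\BI)^N \; .
\]
For the second equality, sort the chains $c \in S_{Q_0}$ according to $b(c)$.
By Proposition~\ref{stalk}~(a), the last group is $\Gamma(q(U),\CF)$. Both
identifications record the constant values of the $f_c$ on $U$, so the
restriction map is bijective.
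\end{proof}

\section{First Main Theorem: the gluing data}
\label{S4}

Write $T_Q := R(i_Q)_* i_Q^*$, an endofunctor of $D^+(M^*)$, and
$T_{\uQ} := T_{Q_1} \cdots T_{Q_r}$ for a chain
$\uQ = (Q_1 \prec \dots \prec Q_r)$. If $\utQ$ is a sub-chain, then inserting
$\ad: \mathrm{id} \to T_Q$ for each omitted member gives the \emph{adjunction}
$a: T_{\utQ} \to T_{\uQ}$.

From now on, let $\BV \in D^+(\Rep G(\BQ))$ be represented by a complex $\BI$
of injectives, bounded from below. Put
\[
\CW := R(i_G)_* \mu_K(\BV) \; , \quad \CF_S := \CF_S(\BI) \; .
\]
The complex $\BI$ is functorial in $\BV$ up to homotopy, hence so is $\CF_S$.
Proposition~\ref{key} holds for each term of $\BI$, and therefore for $\BI$.

\begin{Thm} \label{global}
There are canonical isomorphisms
$\theta_{\uQ}: \CF_{\uQ} \isoto T_{\uQ} \CW$ in $D^+(M^*)$, functorial in
$\BV$, such that $\theta_{\uQ} \circ \rho = a \circ \theta_{\utQ}$ for every
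sub-chain $\utQ$ of $\uQ$.
\end{Thm}

\begin{proof}
For the empty chain, Proposition~\ref{key} provides
$\theta_\emptyset: \CF_\emptyset \isoto \CW$. Let $\uQ = (Q_1 \prec \uQ')$,
and consider
\[
\CF_{\uQ} \xrightarrow{\ \ad \ } T_{Q_1} \CF_{\uQ}
\xleftarrow{\ T_{Q_1}(\rho) \ } T_{Q_1} \CF_{\uQ'} \; .
\]
The first arrow is an isomorphism by Proposition~\ref{key}. So is the second,
because $i_{Q_1}^*(\rho)$ is one, by Proposition~\ref{stalk}~(b) and
Lemma~\ref{chains}~(b). Define inductively
\[
\theta_{\uQ} := T_{Q_1}(\theta_{\uQ'}) \circ T_{Q_1}(\rho)^{-1} \circ \ad \; .
\]
It suffices to check compatibility when one member is omitted. If it is $Q_1$,
then naturality of $\ad$ gives
\[
\theta_{\uQ} \circ \rho = T_{Q_1}(\theta_{\uQ'}) \circ \ad
= \ad \circ \, \theta_{\uQ'} \; .
\]
Otherwise $\utQ = (Q_1 \prec \utQ')$, and $a$ is the image under $T_{Q_1}$ of
the adjunction for $\utQ'$ and $\uQ'$. Each of the three factors of $\theta$
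then commutes with passage from $\utQ$ to $\uQ$: the left one by induction,
the middle one because the $\rho$ are compatible with composition, and the
right one by naturality.
\end{proof}

Fix a proper admissible parabolic $Q_1$ and $g \in G(\BA_f)$. To match the
notation of \cite{W}, put $H_1 := H_{Q_1,g}$ and $H_C := N_{Q_1,g}$. For a
chain $\uQ$ beginning with $Q_1$, put
\[
\CK_{\uQ} := i_{Q_1}^* R(i_{Q_2})_* i_{Q_2}^* \cdots R(i_{Q_r})_* i_{Q_r}^* \CW
= i_{Q_1}^* T_{\uQ} \CW \; \in D^+(M_{Q_1})
\]
and
\[
{}_{\bigcap \uQ} \BV :=
\App \bigl( Q_1(\BQ)/({\textstyle \bigcap} \uQ)(\BQ), \BV \bigr)
\; \in D^+(\Rep H_1) \; .
\]
As $\partial M^*$ is closed, one obtains the same $\CK_{\uQ}$ by first
restricting $\CW$ to $\partial M^*$ and taking the direct images there. The
following is \cite[Main Thm.~7.12]{W}, with its commutative diagram written
out in components.

\begin{MThm} \label{MT1}
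(a)~For the chains $\uQ$ beginning with $Q_1$, there are canonical
isomorphisms
\[
\CK_{\uQ}|_{M_{Q_1,g}} \cong
\bar{\mu} \, R\Gamma \bigl( H_C, {}_{\bigcap \uQ} \BV \bigr)
\]
in $D^+(M_{Q_1,g})$, functorial in $\BV \in D^+(\Rep G(\BQ))$. If $\utQ$ is a
sub-chain of $\uQ$ beginning with $Q_1$, they identify the adjunction
$\CK_{\utQ} \to \CK_{\uQ}$ with the morphism induced by the pull-back
${}_{\bigcap \utQ} \BV \to {}_{\bigcap \uQ} \BV$. \\
(b)~Each $\CK_{\uQ}$ is represented by a complex of local systems on
$M_{Q_1}$.
\end{MThm}

\begin{proof}
Theorem~\ref{global} identifies $\CK_{\uQ}$ with $i_{Q_1}^* \CF_{\uQ}$, and
the adjunctions with the $i_{Q_1}^*(\rho)$. By Proposition~\ref{stalk}~(b) and
Lemma~\ref{chains}~(a), $i_{Q_1}^* \CF_{\uQ}$ is a complex of local systems,
equal on $M_{Q_1,g}$ to $\bar{\mu}(({}_{\bigcap \uQ} \BI)^{H_C})$, and $\rho$
is the pull-back. By Lemma~\ref{inj}~(a), ${}_{\bigcap \uQ} \BI$ is a complex
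of injectives representing ${}_{\bigcap \uQ} \BV$. Its $H_C$-invariants
therefore represent $R\Gamma(H_C, {}_{\bigcap \uQ} \BV)$ in
$D^+(\Rep(H_1/H_C))$.
\end{proof}

\section{Second Main Theorem: exceptional inverse images}
\label{S5}

We keep $Q_1$, $g$, $H_1$, $H_C$, $\BV$ and $\BI$. The groups $G_h$ and
$G_\ell$ are those of $Q_1$. Let $\CW_\partial$ be the restriction of $\CW$ to
$\partial M^*$, and $h$ the open immersion of
$\partial M^* - \overline{M_{Q_1}}$ into $\partial M^*$. Regarding $i_{Q_1}$
as a map to $\partial M^*$, the localization triangle for $h$ restricts to
\[
(L) \qquad Ri_{Q_1}^! \CW_\partial \xrightarrow{\ \alpha \ }
i_{Q_1}^* \CW_\partial \longto i_{Q_1}^* Rh_* h^* \CW_\partial
\xrightarrow{[1]} \; .
\]

\begin{Def}[{\cite[Def.~8.2, Constr.~8.3]{W}}]
Let $X$ be a space of type $S-\BQ$ under $Q_1$ \cite[Sect.~2.3, 2.4]{BS}. It
is a contractible homogeneous space under $Q_1(\BR)$. Its stabilizers are of
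the form $K_x S_x(\BR)$, with $K_x$ maximal compact and $S_x$ a maximal torus
of the base change to $\BR$ of the $\BQ$-split radical. Let $\eta(\BV)$ be the
complex of $H_1/H_C$-equivariant local systems on $H_C \backslash X$ attached
to $\BV$, and let
\[
\pi: H_C \backslash X \longto C_{Q_1}(\BR) \backslash X
\]
be the projection. Taking equivariant derived global sections of
$R\pi_! \eta(\BV) \to R\pi_* \eta(\BV)$ and of its mapping cone defines an
exact triangle
\[
(C) \qquad R\Gamma_c(H_C,\BV) \longto R\Gamma(H_C,\BV) \longto
\partial R\Gamma(H_C,\BV) \xrightarrow{[1]}
\]
in $D^+(\Rep(H_1/H_C))$.
\end{Def}

\begin{MThm} \label{MT2}
Let $Q_1$ be the intersection of $n$ distinct maximal proper parabolics. \\
(a)~If $n=1$, the restriction of $(L)$ to $M_{Q_1,g}$ is canonically
isomorphic to the image of $(C)$ under $\bar{\mu}$. On the middle terms, the
isomorphism is that of Main Theorem~\ref{MT1}. \\
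(b)~For any $n$, the restriction of $Ri_{Q_1}^! \CW_\partial$ to $M_{Q_1,g}$
is isomorphic to $\bar{\mu} \, R\Gamma_c(H_C,\BV)[-(n-1)]$. \\
(c)~If $n \ge 2$, then $\alpha = 0$. \\
(d)~If $n \ge 2$, the third term of $(L)$ is isomorphic on $M_{Q_1,g}$ to
\[
\bar{\mu} \, R\Gamma(H_C,\BV) \oplus \bar{\mu} \, R\Gamma_c(H_C,\BV)[-(n-2)]
\; ,
\]
in such a way that the second and third arrows of $(L)$ become the inclusion
of the first summand and the projection to the second. \\
(e)~All terms of $(L)$ are represented by complexes of local systems.
\end{MThm}

We shall express both triangles through simplicial complexes. For such a
complex $\Delta$, let $\sC(\Delta)$ be the oriented chain complex, and
$\sA(\Delta)$ the cone of the augmentation $\sC(\Delta) \to \BZ$. Thus
$\sA_p(\Delta)$ is spanned by the simplices with $p \ge 0$ vertices. If $H_1$
acts on $\Delta$, we get an exact triangle
\[
\sE(\Delta): \quad \Hom_{H_C} \bigl( \sA(\Delta),\BI \bigr) \longto \BI^{H_C}
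\longto \Hom_{H_C} \bigl( \sC(\Delta),\BI \bigr) \xrightarrow{[1]}
\]
in $D^+(\Rep(H_1/H_C))$. A partially ordered set is regarded as the complex of
its finite totally ordered subsets. Let $J$ be the set of admissible
$Q \succeq Q_1$, put $J^\circ := J - \{Q_1,G\}$, and let $\CT$ be the Tits
building of $G_\ell$ over $\BQ$.

\begin{Prop} \label{PL}
The terms of $(L)$ are represented by complexes of local systems, and
$(L)|_{M_{Q_1,g}}$ is canonically isomorphic to $\bar{\mu} \, \sE(J^\circ)$.
\end{Prop}

\begin{proof}
Let $\Sigma$ be the set of admissible $Q$ such that $M_Q$ lies in the source
of $h$. Let $S^p$ be the set of chains having $p+1$ members, all in $\Sigma$.
Omission of members gives an augmented complex of finite length
\[
\CF_\emptyset \longto \CF_{S^0} \longto \CF_{S^1} \longto \cdots \; ,
\]
whose differentials are alternating sums of maps $\rho$. Restrict to
$\partial M^*$, and write $\varepsilon: \CF_\emptyset \to \CC$ for the map to
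the total complex of the $\CF_{S^p}$. By Proposition~\ref{stalk}~(b), its
restriction to any $M_{Q,g'} \subset \partial M^*$ is the image under
$\bar{\mu}$ of
\[
(*) \qquad \BI^{N_{Q,g'}} \longto
\Hom_{N_{Q,g'}} \bigl( \sC(\Sigma_{\succeq Q}), \BI \bigr) \; ,
\]
where $\Sigma_{\succeq Q}$ is the set of elements $\succeq Q$ of $\Sigma$.

If $Q \in \Sigma$, then $\Sigma_{\succeq Q}$ has a least element, hence is
contractible, and $(*)$ is a quasi-isomorphism. So $h^*(\varepsilon)$ is a
quasi-isomorphism. On the other hand, each $S^p$ is a finite union of
conjugacy classes. By Proposition~\ref{key}, the $\CF_{S^p}$ lie in the
essential image of $Rh_*$, and hence so does $\CC$.

There are no non-zero morphisms from an object killed by $h^*$ to an object in
the image of $Rh_*$. Therefore $\theta_\emptyset$ extends uniquely to an
isomorphism from the triangle defined by $\varepsilon$ to the localization
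triangle of $\CW_\partial$ \cite[Prop.~1.1.9]{BBD}. Now use $(*)$ for
$Q = Q_1$, noting that $\Sigma_{\succeq Q_1} = J^\circ$.
\end{proof}

The next result is an equivariant form of the comparison, due to Borel and
Serre, of their boundary with the building \cite[Sect.~8.4]{BS}.

\begin{Prop} \label{PC}
The triangle $(C)$ is canonically isomorphic to $\sE(\CT)$.
\end{Prop}

\begin{proof}
Let $X_h$ and $X_\ell$ be the symmetric spaces of $G_h(\BR)$ and
$G_\ell(\BR)$. Sending $x$ to the fixed point of $K_x$ defines a
$Q_1(\BR)$-equivariant fibre bundle $X \to X_h \times X_\ell$. Its fibres are
contractible, since its source and target are. They are the orbits of
$R_1(\BR)$, where $R_1 \subset C_{Q_1}$ is the preimage of the maximal
anisotropic central torus of the reductive quotient of $Q_1$. In particular,
$C_{Q_1}(\BR) \backslash X = X_h$.

Let $H_R$ and $\Lambda$ be the kernel and the image of $H_C \to G_\ell(\BQ)$.
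The group $\Lambda$ is neat and arithmetic. The group $H_R$ contains an
arithmetic subgroup of $R_1$, which is cocompact in $R_1(\BR)$
\cite[Sect.~8]{B}. Hence
\[
f: H_C \backslash X \longto X_h \times \Lambda \backslash X_\ell
\]
is a fibre bundle with compact fibres. Lemma~\ref{inj}, applied over small
balls, shows that $Rf_! \eta(\BI) = Rf_* \eta(\BI)$ is the complex $\CL$ of
local systems attached to $\BI^{H_R}$. The latter is a complex of injective
$\Lambda$-modules.

We recall from \cite[Sect.~7--9]{BS} that $X_\ell$ is the interior of a
manifold with corners $\overline{X}_\ell$, on which $G_\ell(\BQ)$ acts. The
action of $\Lambda$ is free, properly discontinuous and cocompact. The faces
$e(P)$ are indexed by the parabolics $P$ of $G_\ell$, that is, by the
simplices of $\CT$, the interior corresponding to the empty simplex. Their
closures are contractible manifolds with corners, and form a locally finite
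family. A point of $e(P)$ lies in $\overline{e(P')}$ if and only if
$P \subset P'$.

Let $j$ be the open immersion of $X_h \times \Lambda \backslash X_\ell$ into
$X_h \times \Lambda \backslash \overline{X}_\ell$. The latter space is proper
over $X_h$. So the first arrow of $(C)$ is obtained by taking derived global
sections of $j_! \CL \to Rj_* \CL$. For $p \ge 0$, let $\CG^p$ be the direct
image of the complex of local systems attached to $\BI^{H_R}$ under the proper
map with finite fibres
\[
X_h \times \Lambda \backslash \coprod_P \overline{e(P)} \longto
X_h \times \Lambda \backslash \overline{X}_\ell \; ,
\]
where $P$ runs through the simplices with $p$ vertices. Then
$\CG^0 = Rj_* \CL$, since $j$ is the inclusion of the interior of a manifold
with boundary. With vertices ordered by type, the alternating sums of
restrictions give a sequence
\[
0 \longto j_! \CL \longto \CG^0 \longto \CG^1 \longto \cdots \; .
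\]
It is exact, because its stalk at a boundary point is the augmented cochain
complex of a non-empty simplex.

Apply Lemma~\ref{inj} to the stabilizers of the $P$ in $\Lambda$. It shows
that the terms of $\CG^p$ have no higher cohomology, and that
\[
\Gamma(\CG^p) = \Hom_\Lambda \bigl( \sA_p(\CT), \BI^{H_R} \bigr)
= \Hom_{H_C} \bigl( \sA_p(\CT), \BI \bigr) \; .
\]
All these sheaves and maps are $H_1/H_C$-equivariant, and acyclic equivariant
resolutions compute the equivariant derived functors \cite[Chap.~V]{G}. Thus
$(C)$ is the triangle defined by the map of complexes
$\Gamma(\CG^\bullet) \to \Gamma(\CG^0)$, which is $\sE(\CT)$.
\end{proof}

It remains to compare $J^\circ$ and $\CT$. The second assertion below is a
chain-level version of a known formula for intervals in a product of ordered
sets \cite{Wa}.

\begin{Lem} \label{JT}
If $n=1$, then $J^\circ = \CT$. In general, there is a $Q_1(\BQ)$-equivariant
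quasi-isomorphism $\sA(\CT)[n-1] \to \sA(J^\circ)$.
\end{Lem}

\begin{proof}
If $n=1$, we may assume $G^{\ad}$ simple. The link of the vertex $Q_1$ in the
building of $G$ is the building of $G_h \times G_\ell$. By (F2), $J^\circ$ is
the subcomplex of this link spanned by the vertices of type smaller than that
of $Q_1$, and this subcomplex is $\CT$.

In general, the $n$ maximal parabolics containing $Q_1$ come from distinct
simple factors of $G^{\ad}$. Let $J_k$ and $\CT_k$ be the objects attached to
them. Then $J = \prod_k J_k$, and $\CT$ is the join of the $\CT_k$, so that
$\sA(\CT) = \bigotimes_k \sA(\CT_k)$.

Consider the nerve of $J$, relative to the simplices which do not contain both
the least and the largest element. The normalized chain complex of this pair
is $\sA(J^\circ)[1]$. A simplex contains both extremes if and only if each of
its projections does. So the pair is the product of the analogous pairs for
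the $J_k$. The Eilenberg--Zilber map is then an equivariant quasi-isomorphism
from $\bigotimes_k (\sA(\CT_k)[1]) = \sA(\CT)[n]$ to $\sA(J^\circ)[1]$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{MT2}]
Parts (a), (b) and (e) follow from Propositions~\ref{PL} and \ref{PC} and
Lemma~\ref{JT}, since $\Hom_{H_C}(-,\BI)$ preserves quasi-isomorphisms.

Let $n \ge 2$. A maximal proper parabolic containing $Q_1$ is a vertex of
$J^\circ$ fixed by $H_1$. It splits the augmentation $\sC(J^\circ) \to \BZ$
equivariantly, so the second arrow of $\sE(J^\circ)$ is a split monomorphism.
Hence $\alpha$ vanishes on every $M_{Q_1,g}$, which proves (c). Part (d)
follows from (b), (c) and Main Theorem~\ref{MT1}.
\end{proof}

\end{document}
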